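\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof that Interacting Random Walks Find the Fiedler Vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fiedler vector is the eigenvector of a graph Laplacian belonging to its smallest positive eigenvalue. Doshi and Eun proposed to approximate it by the difference $z$ between the densities of two competing groups of random walkers. Their main theorem says that in the fluid limit $z$ always converges to a fixed point, that the Fiedler vector is asymptotically stable, and that the other fixed points are unstable. We give a short, self-contained proof that covers all reversible kernels at once. An integrating factor gives the direction of $z$ explicitly, and the Cauchy--Schwarz inequality shows that the origin is unstable. These two observations replace the whole of the original stability analysis. One further inequality controls the length of $z$, which that analysis does not treat. For the Laplacian of a graph on $N$ nodes, nonzero fixed points exist exactly when the interaction rate exceeds $N\lambda_2$. We also give direct proofs of the fluid limit and of the long-run behavior of the walkers.
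\end{abstract}

\section{Introduction}

The Fiedler vector \cite{Fiedler} is a basic tool for partitioning a graph: the signs of its entries suggest a cut with few edges. It is usually computed by matrix iterations. Doshi and Eun \cite{DE} obtain it from two groups of random walkers that kill each other at a finite rate, each victim being reborn at the position of a member of its own group. As the groups grow, their densities $x,y$ follow a system of ordinary differential equations (ODEs). The main theorem of \cite{DE}, Theorem~4.3 there, describes the long-run behavior of $z=x-y$ under this system.

The only proof known to us is the original one. It differentiates the Rayleigh quotient along trajectories, and then applies LaSalle's invariance principle, the Courant--Fischer theorem, and Lyapunov criteria for stability and instability. The origin is treated separately, by a Kronecker product decomposition of a Jacobian and Weyl's inequalities. The convergence argument concerns the direction $z/\|z\|$, although the theorem is stated for $z$.

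Related particle systems, with instantaneous annihilation, were introduced by Burdzy, Ho{\l}yst, Ingerman and March \cite{BHIM}. Burdzy and Quastel \cite{BQ} proved that for two equal groups the signed density converges to a solution of the heat equation multiplied by a scalar. In their model the groups segregate, so conservation of mass determines the scalar. With a finite killing rate the groups overlap, and the scalar has its own dynamics.

In this paper we solve the equation for $z$ up to that scalar. The device is classical: it underlies \cite{BQ} and the explicit solutions of Oja's flow \cite{YHM,WE}. In a few lines (Propositions~\ref{direction} and~\ref{origin}) it gives all the conclusions of the stability analysis in \cite{DE}. To prove the theorem as stated, we then divide $x$ by the same scalar. The resulting equation is cooperative, meaning that its Jacobian has nonnegative off-diagonal entries. Weighted maximum norms are standard for such equations \cite{Smith}. What appears to be new is this reduction, together with the weight $\sqrt{xy}$, for which the AM--GM inequality gives both convergence and stability (Lemma~\ref{weight}).

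Section~\ref{prelim} fixes notation, and Section~\ref{process} describes the walkers and their fluid limit. The main theorem is stated and proved in Section~\ref{flow}, which uses no probability. Section~\ref{back} is a complement that transfers the result to the walkers. No result of \cite{DE} is assumed.

\section{Preliminaries}\label{prelim}

\subsection{Basic notation}
Products, quotients, square roots and inequalities of vectors are taken entrywise, so $xy$ is a vector and $x^Ty$ is a scalar. We write $\|\cdot\|$ for the Euclidean norm, $\ones$ for the vector of ones, $D_u$ for the diagonal matrix with diagonal $u$, and $\Sigma$ for the set of probability vectors in $\R^N$, where $N\ge2$. A scalar added to a matrix stands for that multiple of the identity.

\subsection{Laplacians and reversible kernels}
Let $Q$ be the rate matrix of an irreducible, reversible Markov chain on $\{1,\dots,N\}$ with stationary distribution $\pi$, and put $A=Q^T$. The main example is $Q=-L$, where $L$ is the Laplacian of a connected graph. The matrix $A$ has nonnegative off-diagonal entries, satisfies $\ones^TA=0$, and is self-adjoint for
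\[
\ip{u}{v}=\sum_i u_iv_i/\pi_i .
\]
Let $v_1=\pi,v_2,\dots,v_N$ be an orthonormal basis with $Av_k=-\lambda_kv_k$ and $0=\lambda_1<\lambda_2\le\dots\le\lambda_N$. The vectors $v_2,\dots,v_N$ span $\{u:\ones^Tu=0\}$, and $v_2$ is the \emph{Fiedler vector}. By an eigenvalue we mean an eigenvalue of $-A$ unless another matrix is named.

\section{The interacting walks and their deterministic limit}\label{process}

\subsection{The stochastic process}
Fix $\kappa>0$. There are $n$ walkers of each of two types, with densities $\xi^n=(x^n,y^n)\in\Sigma\times\Sigma$. In state $(x,y)$, a walker of the first type moves from $j$ to $i\ne j$ at total rate $n(Q_{ji}x_j+\kappa x_jy_jx_i)$. For the second type, exchange $x$ and $y$. The first term is the random walk, and the second is killing followed by rebirth.

\subsection{The associated ODE system}
Summing the jumps against their rates gives the drift $F$ of $\xi^n$. The equation $\dot\xi=F(\xi)$ reads
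\begin{equation}\label{xy}
\dot x=(A+\Lambda)x-\kappa xy,\qquad \dot y=(A+\Lambda)y-\kappa xy,\qquad \Lambda=\kappa x^Ty .
\end{equation}
We consider it on the set $\Sigma\times\Sigma$ of pairs of densities. This set is forward invariant. Indeed, $x$ solves a linear equation whose matrix $A+\Lambda-\kappa D_y$ has nonnegative off-diagonal entries, and $\frac{d}{dt}\ones^Tx=\Lambda(\ones^Tx-1)$. The same holds for $y$. Since $\dot x\ge(A-\kappa)x$, we also have $x(t)\ge e^{-\kappa}e^{A}x(t-1)$. All entries of $e^A$ are positive by irreducibility, so there is a $\delta>0$ such that every trajectory satisfies
\begin{equation}\label{pos}
x_i(t),\,y_i(t)\ge\delta\qquad\text{for all $i$ and all $t\ge1$.}
\end{equation}

\subsection{The fluid limit}
\begin{theorem}[Proof in Appendix~\ref{app}]\label{fluid}
Let $M$ be a Lipschitz constant of $F$ on $\Sigma\times\Sigma$, let $R\ge\kappa+\max_i|Q_{ii}|$, and put $\varphi(u)=(1+u)\log(1+u)-u$. If $\xi$ solves \eqref{xy} with $\xi(0)=\xi^n(0)$, then for all $\epsilon,T>0$,
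\[
\mathbb P\Big(\sup_{t\le T}\|\xi^n(t)-\xi(t)\|\ge\epsilon\Big)\le 4N\exp\Big(-nRT\,\varphi\Big(\frac{\epsilon e^{-MT}}{\sqrt{2N}\,RT}\Big)\Big).
\]
In particular, the supremum tends to zero almost surely as $n\to\infty$.
\end{theorem}

For an unweighted graph we may take $R=(N-1)(1+\kappa)$. The bound then implies that of \cite[Theorem~3.4]{DE}.

\section{Analysis of the flow and convergence to the Fiedler vector}\label{flow}

\subsection{Fixed points and the main theorem}
The difference $z=x-y$ satisfies
\begin{equation}\label{z}
\dot z=(A+\Lambda)z,\qquad \ones^Tz=0 .
\end{equation}
As in \cite{DE}, the fixed points of \eqref{z} are of two kinds. The origin corresponds to the invariant set $S_0=\{x=y\}$. A nonzero fixed point $z^*=x^*-y^*$ comes from a fixed point $(x^*,y^*)$ of \eqref{xy}, and is an eigenvector with eigenvalue $\Lambda^*=\kappa x^{*T}y^*$. We call it a \emph{Fiedler fixed point} if $\Lambda^*=\lambda_2$. Since $\Lambda$ depends on both densities, stability refers to perturbations of the pair $(x,y)$.

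\begin{theorem}\label{main}
For every $\kappa>0$ the following hold.
\begin{enumerate}
\item[(i)] Every trajectory $z(t)$ converges to a fixed point. If the limit is nonzero, then $(x(t),y(t))$ converges as well.
\item[(ii)] If $\lambda_2$ is simple, every Fiedler fixed point is asymptotically stable.
\item[(iii)] All other nonzero fixed points are unstable. If $\kappa>N\lambda_2$, so is the origin.
\item[(iv)] If $\lambda_2$ is simple and $\kappa>N\lambda_2$, there are exactly two Fiedler fixed points $\xi_\pm$, and $\xi_\pm$ attracts every initial point with $\pm\ip{z(0)}{v_2}>0$.
\end{enumerate}
\end{theorem}

Parts (i)--(iii) are \cite[Theorem~4.3]{DE}, including its extension to reversible kernels. That paper also takes $\kappa$ large and treats the eigenvectors as isolated. Remark~\ref{sharp} shows that neither hypothesis can be dropped.

We first determine the direction of $z$, then prove one inequality for the rescaled densities, and finally assemble the proof.

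\subsection{The direction of the trajectories}
For a real number $\lambda$, let $a(t)$ be a positive solution of $\dot a=(\Lambda-\lambda)a$, and put $w=z/a$. The unknown function $\Lambda$ cancels from \eqref{z}:
\begin{equation}\label{w}
\dot w=(A+\lambda)w .
\end{equation}
Thus, if $z(0)=\sum_{k\ge2}c_kv_k$ and $a(0)=1$, then
\begin{equation}\label{formula}
z(t)=a(t)w(t),\qquad w(t)=\sum_{k\ge2}c_ke^{-(\lambda_k-\lambda)t}v_k .
\end{equation}

\begin{proposition}\label{direction}
If $z(0)\neq0$, then $z/\|z\|\to v/\|v\|$, where $v$ is the component of $z(0)$ in the lowest eigenspace in which that component is nonzero. For the flow of $z/\|z\|$, the points $\pm v_2/\|v_2\|$ are asymptotically stable if $\lambda_2$ is simple, and all unit eigenvectors with eigenvalue above $\lambda_2$ are unstable.
\end{proposition}

\begin{proof}
Take $\lambda$ to be the eigenvalue of $v$. By \eqref{formula}, $w\to v$, which is the first claim. If $\lambda_2$ is simple and $c_2\ne0$, the coefficient of $v_2$ keeps its sign, and the ratio of the coefficient of $v_k$ to it is $e^{-(\lambda_k-\lambda_2)t}c_k/c_2$. For $k\ge3$ these ratios decrease in modulus to zero, which gives asymptotic stability. Finally, an arbitrarily small change of any initial point makes $c_2\ne0$. The direction then converges to the eigenspace of $\lambda_2$, which is orthogonal to all higher eigenvectors.
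\end{proof}

\begin{proposition}\label{origin}
If $\kappa>N\lambda_2$, there is an $r>0$ such that every trajectory with $\ip{z(0)}{v_2}\ne0$ has $\limsup_{t\to\infty}\|z(t)\|\ge r$.
\end{proposition}

\begin{proof}
The entries of $x+y$ sum to $2$, so Cauchy--Schwarz gives
\begin{equation}\label{CS}
\Lambda=\frac\kappa4\big(\|x+y\|^2-\|z\|^2\big)\ge\frac\kappa N-\frac\kappa4\|z\|^2 .
\end{equation}
For small $r$, the difference $\Lambda-\lambda_2$ is therefore at least a positive constant on $\{\|z\|\le r\}$. Since $\frac d{dt}\ip z{v_2}=(\Lambda-\lambda_2)\ip z{v_2}$, a trajectory that eventually stayed in this set would be unbounded.
\end{proof}

These two propositions contain the conclusions reached by the arguments in Section~4 of \cite{DE}. It remains to control the scalar $a$.

\subsection{Convergence to the Fiedler vector}
Put $X=x/a$ and $Y=y/a=X-w$, so that $a=1/\ones^TX$. By \eqref{xy},
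\begin{equation}\label{X}
\dot X=(A+\lambda)X-\kappa\,\frac{X(X-w)}{\ones^TX}.
\end{equation}
The derivative of the right side with respect to $w$ is $\kappa D_x$. Its derivative with respect to $X$ is
\[
J=A+\lambda-\kappa D_{x+y}+\kappa\,(xy)\ones^T,
\]
which has nonnegative off-diagonal entries.

\begin{lemma}\label{weight}
For $t\ge1$, the vector $H=\sqrt{XY}$ satisfies $\dot H-JH\ge c\|z\|^2H$, where $c=\kappa\delta/8$.
\end{lemma}

\begin{proof}
We have $\dot X=(A+\lambda)X-\kappa yX$ and $\dot Y=(A+\lambda)Y-\kappa xY$. By AM--GM,
\[
\frac{\dot H_i}{H_i}=\sum_jA_{ij}\,\frac12\Big(\frac{X_j}{X_i}+\frac{Y_j}{Y_i}\Big)+\lambda-\kappa\frac{x_i+y_i}2
\ \ge\ \sum_jA_{ij}\frac{H_j}{H_i}+\lambda-\kappa\frac{x_i+y_i}2,
\]
the terms with $j=i$ being equal. Put $h=\sqrt{xy}=aH$ and $\beta=\ones^Th\le1$. Then $(xy)\ones^TH=\beta hH$, so
\[
\dot H-JH\ \ge\ \kappa\Big(\frac{x+y}2-\beta h\Big)H\ \ge\ \kappa(1-\beta)\,hH .
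\]
Finally, $h_i\ge\delta$ by \eqref{pos}, and $1-\beta=\frac12\sum_i(\sqrt{x_i}-\sqrt{y_i})^2\ge\|z\|^2/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) If $z(0)=0$, then $z\equiv0$. Otherwise take $v$ and $\lambda$ as in Proposition~\ref{direction}. By \eqref{formula}, $w$ never vanishes, $w\to v$, and $\dot w$ decays exponentially. Hence $b=\inf_t\|w(t)\|$ is positive and $ba\le\|z\|\le2$.

For $t\ge1$, measure the velocity by $g=\dot X/H$ and $G=\max_i|g_i|$. Differentiating \eqref{X} gives $\ddot X=J\dot X+\kappa x\dot w$, that is,
\[
\dot g_i=\sum_{j\ne i}J_{ij}\frac{H_j}{H_i}(g_j-g_i)-\frac{(\dot H-JH)_i}{H_i}\,g_i+\frac{\kappa x_i\dot w_i}{H_i}.
\]
The function $G$ is locally Lipschitz, and almost everywhere $\dot G=\pm\dot g_i$ for an index and sign with $\pm g_i=G$. With that sign the sum contributes a nonpositive amount. Lemma~\ref{weight} and the bound $H_i\ge\delta/a\ge\delta b/2$ therefore give
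\[
\dot G\le-cb^2\,a^2G+\frac{2\kappa}{\delta b}\|\dot w\| .
\]
Since $G\ge0$ and $\|\dot w\|$ is integrable, $\int_1^\infty a^2G\,dt<\infty$. On the other hand,
\[
|\dot a|=a^2|\ones^T\dot X|\le a^2G\,\ones^TH\le aG .
\]
So $a^2$ has an integrable derivative, $a$ tends to a limit $a_\infty\ge0$, and $z\to a_\infty v$.

If $a_\infty=0$, the limit is the origin. If $a_\infty>0$, then $|\dot X_i|\le G/a$ is integrable. Hence $x=aX$ and $y=x-z$ converge, and the limit of a convergent trajectory of \eqref{xy} is a fixed point.

\smallskip
(ii) Near a Fiedler fixed point, take $\lambda=\lambda_2$ and $a=\ip z{z^*}/\ip{z^*}{z^*}$. This choice is positive and solves $\dot a=(\Lambda-\lambda_2)a$. Then
\[
(X,w)\in\R^N\times\big(z^*+\operatorname{span}(v_3,\dots,v_N)\big)
\]
are smooth local coordinates, with inverse $(x,y)=(X,X-w)/\ones^TX$. In them the flow is given by \eqref{w} and \eqref{X}, so its Jacobian is block triangular. The $w$-block has eigenvalues $\lambda_2-\lambda_k<0$ for $k\ge3$, and the $X$-block is $J$.

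At the fixed point $\dot H=0$, so Lemma~\ref{weight} gives $JH<0$. Thus $D_H^{-1}JD_H$ has nonnegative off-diagonal entries and negative row sums. Its Gershgorin discs, and hence its eigenvalues, lie in the open left half-plane. A fixed point at which all eigenvalues of the Jacobian have negative real part is asymptotically stable.

\smallskip
(iii) Initial points with $\ip{z(0)}{v_2}\ne0$ are dense in $\Sigma\times\Sigma$. By Proposition~\ref{direction}, the direction of such a trajectory tends to the eigenspace of $\lambda_2$. The trajectory therefore leaves a fixed neighborhood of any higher eigenvector $z^*$. Proposition~\ref{origin} gives the same conclusion for the origin.

\smallskip
(iv) By (i) and Propositions~\ref{direction} and~\ref{origin}, every trajectory starting in the convex set $\{\ip z{v_2}>0\}\subset\Sigma\times\Sigma$ converges to a Fiedler fixed point in that set. By (ii), the basins of these points are relatively open. They partition a connected set, so there is exactly one. Exchanging $x$ and $y$ gives the other sign.
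\end{proof}

\begin{remark}\label{sharp}
If $\lambda_2$ is multiple, \eqref{formula} shows that every direction in its eigenspace is preserved, so no single Fiedler fixed point attracts a neighborhood. If $Q$ is symmetric, as it is for $Q=-L$, the condition $\kappa>N\lambda_2$ is sharp. At a fixed point, summing $\dot x_i/x_i=0$ over $i$ gives
\[
\kappa-N\Lambda^*=\sum_{i<j}Q_{ij}\frac{(x_i-x_j)^2}{x_ix_j},
\]
and likewise for $y$. If $x\ne y$, one of them is nonconstant, so $\kappa>N\Lambda^*\ge N\lambda_2$. Hence for $\kappa\le N\lambda_2$ there is no nonzero fixed point, and by (i) every trajectory has $z\to0$.
\end{remark}

\section{From the flow back to the walkers}\label{back}

The chain $\xi^n$ is finite and irreducible, so its occupation frequencies converge almost surely to its stationary distribution $\mu_n$. The next result is a precise form of \cite[Proposition~5.1(ii)]{DE}, which is obtained there by adapting results of Bena\"im and Weibull \cite{BW}. The principle that small noise avoids unstable fixed points is well known \cite{BH,FP}. Here one logarithmic test function suffices.

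\begin{theorem}\label{longrun}
If $\lambda_2$ is simple and $\kappa>N\lambda_2$, then $\mu_n$ converges weakly to the uniform distribution on $\{\xi_+,\xi_-\}$. Consequently, for every neighborhood $U$ of these two points,
\[
\lim_{n\to\infty}\lim_{T\to\infty}\frac1T\int_0^T\ones_{\{\xi^n(t)\in U\}}\,dt=1\qquad\text{almost surely.}
\]
\end{theorem}

\begin{proof}
Let $\mu$ be a subsequential weak limit. Theorem~\ref{fluid} is uniform in the initial point, so $\mu$ is invariant under the flow of \eqref{xy}. By \eqref{pos}, $x,y>0$ holds $\mu$-almost everywhere. By Theorem~\ref{main}(i), every trajectory approaches the closed set $C$ consisting of $S_0$ and the fixed points. Invariance and dominated convergence, applied to the distance from $C$, give $\mu(C)=1$. On $B=C\setminus\{\xi_+,\xi_-\}$ we have $\Lambda-\lambda_2\ge\eta$ for some $\eta>0$. This follows from \eqref{CS} on $S_0$, and from $\Lambda\ge\lambda_3$ on the rest of $B$.

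Put $u=\sqrt n\,\ip z{v_2}$. Its drift is $(\Lambda-\lambda_2)u$. A move from $j$ to $i$ changes it by $\pm(\psi_i-\psi_j)/\sqrt n$, where $\psi=v_2/\pi$ is nonconstant. The squared jumps, summed against their rates, give a continuous function $\sigma^2(x,y)$ that does not depend on $n$ and is positive when $x,y>0$.

Choose $K>0$ with $3\sigma^2\le K\eta$ everywhere, and set
\[
V_n=\tfrac12\log(K+u^2),\qquad p=\frac{u^2}{K+u^2}.
\]
The third derivative of $V_n$ in $u$ is bounded, and the total jump rate is $O(n)$. By Taylor's formula, the generator $\mathcal L_n$ of the chain satisfies, uniformly in the state,
\[
\mathcal L_nV_n=(\Lambda-\lambda_2)\,p+\frac{\sigma^2}{2K}(1-p)(1-2p)+O(n^{-1/2}).
\]
In particular, these functions are uniformly bounded. Consider states $\zeta_n\to\zeta$. If $\zeta=\xi_\pm$, then $p\to1$ and $\Lambda\to\lambda_2$, so $\mathcal L_nV_n(\zeta_n)\to0$. If $\zeta\in B$, then eventually $\Lambda-\lambda_2\ge\eta/2\ge3\sigma^2/(2K)$. Since $(1-p)(1-2p)\ge1-3p$, we get $\liminf\mathcal L_nV_n(\zeta_n)\ge\sigma^2(\zeta)/(2K)$.

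Stationarity gives $\int\mathcal L_nV_n\,d\mu_n=0$. Skorokhod's representation and Fatou's lemma now yield $\int_B\sigma^2\,d\mu\le0$, so $\mu(B)=0$. Finally, $\xi_+$ and $\xi_-$ have equal mass because $\mu_n$ is invariant under exchanging $x$ and $y$.
\end{proof}

\section{Concluding remarks}

The interaction between the walkers enters the equation for $z$ only through a scalar. The direction of $z$ is therefore that of $e^{tA}z(0)$, the power method in continuous time. The interaction keeps $z$ away from the origin once $\kappa>N\lambda_2$, and Lemma~\ref{weight} makes its length converge. The argument applies without change to weighted Laplacians, to the random walk Laplacian, and to $Q=P-I$ for an irreducible reversible transition matrix $P$.

\begin{thebibliography}{99}
\small
\bibitem{BH} M. Bena\"im and M. W. Hirsch. Stochastic approximation algorithms with constant step size whose average is cooperative. \emph{Ann. Appl. Probab.} 9 (1999), 216--241.
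\bibitem{BW} M. Bena\"im and J. W. Weibull. Deterministic approximation of stochastic evolution in games. \emph{Econometrica} 71 (2003), 873--903.
\bibitem{BHIM} K. Burdzy, R. Ho{\l}yst, D. Ingerman and P. March. Configurational transition in a Fleming--Viot-type model and probabilistic interpretation of Laplacian eigenfunctions. \emph{J. Phys. A} 29 (1996). arXiv:cond-mat/9603064.
\bibitem{BQ} K. Burdzy and J. Quastel. An annihilating--branching particle model for the heat equation with average temperature zero. \emph{Ann. Probab.} 34 (2006). arXiv:math/0503395.
\bibitem{DN} R. W. R. Darling and J. R. Norris. Differential equation approximations for Markov chains. \emph{Probab. Surv.} 5 (2008), 37--79.
\bibitem{DE} V. Doshi and D. Y. Eun. Fiedler vector approximation via interacting random walks. arXiv:2002.00283, 2020.
\bibitem{Fiedler} M. Fiedler. Algebraic connectivity of graphs. \emph{Czechoslovak Math. J.} 23 (1973), 298--305.
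\bibitem{FP} J.-C. Fort and G. Pag\`es. Asymptotic behavior of a Markovian stochastic algorithm with constant step. \emph{SIAM J. Control Optim.} 37 (1999), 1456--1482.
\bibitem{Kurtz} T. G. Kurtz. Solutions of ordinary differential equations as limits of pure jump Markov processes. \emph{J. Appl. Probab.} 7 (1970), 49--58.
\bibitem{Smith} H. L. Smith. \emph{Monotone Dynamical Systems}. American Mathematical Society, 1995.
\bibitem{WE} J. L. Wyatt, Jr. and I. M. Elfadel. Time-domain solutions of Oja's equations. \emph{Neural Comput.} 7 (1995), 915--922.
\bibitem{YHM} W.-Y. Yan, U. Helmke and J. B. Moore. Global analysis of Oja's flow for neural networks. \emph{IEEE Trans. Neural Netw.} 5 (1994), 674--683.
\end{thebibliography}

\appendix
\section{Proof of Theorem~\ref{fluid}}\label{app}

This is Kurtz's argument \cite{Kurtz}, with exponential martingales as in \cite{DN}. Put
\[
m(t)=n\Big(\xi^n(t)-\xi^n(0)-\int_0^tF(\xi^n(s))\,ds\Big).
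\]
Each coordinate of $n\xi^n$ jumps by $\pm1$, at rates $r_\pm$. For the coordinate $nx^n_i$,
\[
r_++r_-\le n\Big(\sum_j|Q_{ji}|x_j+\kappa x^Ty\Big)\le nR,
\]
and the same bound holds for $ny_i^n$. For each coordinate $m_k$ and each real $\theta$, the process
\[
\exp\Big(\theta m_k(t)-\int_0^t\big[r_+(e^\theta-1-\theta)+r_-(e^{-\theta}-1+\theta)\big]ds\Big)
\]
is a martingale of mean one. The integrand is at most $nR(e^{|\theta|}-1-|\theta|)$. For $u>0$, Doob's inequality with $\theta=\pm\log(1+u)$ gives
\[
\mathbb P\Big(\sup_{t\le T}|m_k(t)|\ge nRTu\Big)\le2e^{-nRT\varphi(u)} .
\]
By Gr\"onwall's inequality, $\sup_{t\le T}\|\xi^n-\xi\|\le e^{MT}\sup_{t\le T}\|m\|/n$. Take $u=\epsilon e^{-MT}/(\sqrt{2N}RT)$ and sum over the $2N$ coordinates to obtain the stated bound. It is summable in $n$, so the Borel--Cantelli lemma gives almost sure convergence. \qed

\end{document}
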